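\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\claim}[2]{\begin{equation}\label{#1}%
\begin{minipage}{0.85\linewidth}#2\end{minipage}\end{equation}}

\begin{document}

\title{{\bf The b-spectrum of graphs with no $K_{2,t}$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a b-coloring of a graph, every color is carried by some vertex that
is adjacent to all the other colors.  The number of colors in a
b-coloring lies between the chromatic number $\chi$ and a bound $m$
that depends only on the degrees.  We prove that in a graph with no
$K_{2,t}$ subgraph, every integer from $\max\{\chi,500t^2\}$ to
$(1-o(1))m$ occurs as this number.  In particular the b-chromatic
number is $(1-o(1))m$.  We determine all the graphs whose exclusion as
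a subgraph forces this last conclusion.  We also prove that deciding
whether the b-chromatic number equals $m$ is NP-complete for graphs of
girth at least five.
\end{abstract}

\section{Introduction}

A \emph{$k$-coloring} of a graph $G$ assigns a color from
$\{1,\ldots,k\}$ to each vertex so that adjacent vertices receive
different colors.  The least $k$ for which one exists is the chromatic
number $\chi(G)$.  A \emph{b-vertex} of a $k$-coloring is a vertex
whose closed neighborhood contains all $k$ colors.  If some color has
no b-vertex, then each vertex of that color can be given another one,
and a color is saved.  This heuristic stops exactly when every color
has a b-vertex, and the coloring is then called a \emph{b-coloring}.
The \emph{b-spectrum} of $G$ is the set of all $k$ such that $G$ has a
b-coloring with $k$ colors.  Its smallest element is $\chi(G)$, and its
largest element is the \emph{b-chromatic number} $b(G)$.  Irving and
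Manlove \cite{im} observed that $b(G)\le m(G)$, where $m(G)$ is the
largest integer $m$ such that $G$ has $m$ vertices of degree at least
$m-1$.

Ho\`ang, Maffray and Mechebbek \cite{hmm} characterized, by twenty-two
forbidden induced subgraphs, the graphs on whose induced subgraphs the
heuristic always stops at the chromatic number.  For other graphs one
would like to know where it can stop.  Two questions have received
much attention: when is $b(G)$ close to $m(G)$, and when is the
b-spectrum an interval?  (In the latter case $G$ is called
\emph{b-continuous}.)  Both properties can fail badly.  The graph
$K_{n,n}$ has $b=2$ and $m=n+1$, and deleting a perfect matching from
it gives a graph with b-spectrum $\{2,n\}$ \cite{ktv}.

In these examples, some pairs of vertices have many common neighbors.
We show that, asymptotically, nothing else can go wrong.  Say that $G$
has \emph{codegree at most $\lambda$} if any two distinct vertices have
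at most $\lambda$ common neighbors, that is, if $G$ has no subgraph
$K_{2,\lambda+1}$.

\begin{theorem}\label{thm:main}
For every integer $\lambda\ge1$ and every $\eps\in(0,1)$ there is an
integer $m_0$ with the following property.  If $G$ has codegree at most
$\lambda$ and $m(G)\ge m_0$, then $G$ has a b-coloring with $k$ colors
for every integer $k$ such that
\[
\max\{\chi(G),\,500\lambda^2\}\ \le\ k\ \le\ (1-\eps)\,m(G).
\]
In particular, $b(G)\ge\lfloor(1-\eps)m(G)\rfloor$.
\end{theorem}

The interval begins exactly at $\chi(G)$ whenever
$\chi(G)\ge500\lambda^2$, and there is no assumption on the maximum
degree.  Apart from the addition of stars, $K_{2,t}$ cannot be replaced
by any larger graph.

\begin{theorem}\label{thm:dich}
For a graph $F$, the following are equivalent.
\begin{enumerate}
\item
Over the graphs $G$ with no subgraph isomorphic to $F$, the ratio
$b(G)/m(G)$ tends to $1$ as $m(G)$ tends to infinity.
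\item
For some $t$, the graph $F$ is a subgraph of a disjoint union of one
$K_{2,t}$ and some stars.
\end{enumerate}
\end{theorem}

Although the degrees determine $b(G)$ asymptotically, its exact value
is hard to find even when $\lambda=1$.

\begin{theorem}\label{thm:hard}
It is NP-complete to decide whether a graph $G$ of girth at least five
satisfies $b(G)=m(G)$.
\end{theorem}

The closest earlier results require all cycles of length at most six
to be absent.

\begin{theorem}[Campos, Lima, Silva \cite{cls}]
If $G$ has girth at least seven, then $b(G)\ge m(G)-1$, and $b(G)$ can
be computed in polynomial time.
\end{theorem}
\begin{theorem}[Ibiapina, Silva \cite{is}]
Graphs of girth at least eight are b-continuous.  If $G$ has girth at
least seven, then its b-spectrum contains every integer from $2\chi(G)$
to $b(G)$.
\end{theorem}
Linhares Sales and Silva \cite{ls} asked for the smallest girth that
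implies b-continuity.  Blidia, Maffray and Zemir \cite{bmz} conjectured
that $b(G)=d+1$ for every $d$-regular graph of girth at least five
other than the Petersen graph.  Shaebani \cite{sha} proved
$b(G)\ge\lfloor(d+3)/2\rfloor$ for $d$-regular graphs with no
$4$-cycle, and Zhang \cite{zhang} recently gave an asymptotic solution
of a closely related problem on independent transversals.  For certain
bipartite graphs of girth at least six, Lin and Chang \cite{lc} derived
$b(G)\ge m(G)-1$ from the Erd\H{o}s--Faber--Lov\'asz conjecture, which
is now known for large orders \cite{kkkmo}.

Theorem~\ref{thm:main} gives an asymptotic form of all these statements
for every graph with no $4$-cycle, and more generally with no
$K_{2,t}$.  It says nothing about the values of $k$ below
$500\lambda^2$ or above $(1-\eps)m(G)$.  Hence it does not settle the
exact conjecture of \cite{bmz} or the exact question of \cite{ls}.

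We now fix some terminology.  As in \cite{hmm}, a vertex \emph{sees}
its neighbors and \emph{misses} its non-neighbors.  We write $N(v)$ for
the set of neighbors of $v$, and $N[S]$ for the union of a set $S$ with
the neighborhoods of its vertices.  Color classes may be empty.  A
color is \emph{weak} if it has no b-vertex.  To \emph{clean} a weak
color $j$ \emph{outside} a set $P$ is to give each vertex of color $j$
that is not in $P$ a color absent from its closed neighborhood.  The
vertices of color $j$ form a stable set, so the result is again a
coloring.

\section{Some lemmas}

We use Chernoff's bound, Hall's theorem, and the next two results.

\begin{lemma}[Freedman \cite{fre}]\label{lem:fre}
Consider a martingale that starts at $0$, whose increments have
absolute value at most $J$, and whose conditional variances always have
sum at most $V$.  The probability that its absolute value ever reaches
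$a>0$ is at most $2\exp(-a^2/(2V+2aJ))$.
\end{lemma}

\begin{lemma}[Vu \cite{vu}]\label{lem:vu}
There is a constant $K_0$ such that every graph of maximum degree $d$,
in which each neighborhood spans at most $d^2/f$ edges
$(2\le f\le d^2)$, has list chromatic number at most $K_0d/\log f$.
\end{lemma}

The next lemma is in the spirit of the theorems on conflict-free
hypergraph matchings \cite{dp,gjkkl}.  We give a direct proof of the
form that we need.  The reweighting in it goes back to Johansson's work
on triangle-free graphs (see \cite{mr}), and it is used one element at
a time, as here, by Blikstad, Svensson, Vintan and Wajc \cite{bsvw}.

\begin{lemma}\label{lem:select}
Let $r\ge1$ be an integer, let $C\ge1$ and $0<\eta<1$, and put
$\gamma=e^{-2C-2}/2$.  Let $k$ be large enough in terms of $r,C,\eta$.
Let $H$ be a graph of maximum degree at most $Ck$, whose vertices we
call items, and let some sets of items be designated as blocks.  Let
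$\cal S$ be the family, with repetitions, of all blocks and all
neighborhoods $N_H(f)$.  Let some subfamilies of $\cal S$ be designated
as tests.  Assume that:
\begin{enumerate}
\item
There are at most $k^5$ items, $k^5$ blocks and $k^5$ tests.
\item
Each block has at most $k$ items, and each item is in at most $r$
blocks.
\item
Any two members of $\cal S$ have at most $r$ items in common.
\item
Each test has at most $k$ members, and each item is in at most $r$ of
them.
\end{enumerate}
Then $H$ has a stable set $I$ that meets each block at most once and
satisfies the following for every test $\cal T$.
\begin{enumerate}
\item[(a)]
If $\cal T$ consists of blocks of size at least $(1-\eta/2)k$, then at
most $4\eta k$ of them are disjoint from $I$.
\item[(b)]
If $\cal T$ consists of at least $\eta k$ neighborhoods, then at least
$\gamma|{\cal T}|$ of them are disjoint from $I$.
\end{enumerate}
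\end{lemma}
\emph{Proof.} Say that two distinct items \emph{clash} if they are
adjacent or lie in a common block.  Each item clashes with at most
$(C+r)k$ others.  Put $x=(1-\eta)/k$ and $K=e^{2C+2}(2/\eta)^r$.

Give each item $f$ the initial weight $p(f)=x$, and examine the items
in a fixed order.  When $f$ is examined, put it in $I$ with probability
$p(f)$.  Then update each unexamined item $g$ that clashes with $f$:
set $p(g)=0$ if $f$ was put in $I$, and divide $p(g)$ by $1-p(f)$
otherwise.  No other weight changes.  No two items of $I$ clash, so $I$
is stable and meets each block at most once.

For $S\in\cal S$, let $p(S)$ be the total weight of $S$, and let $R(S)$
be the product of $1-p(f)$ over the examined items $f$ of $S$.  Let
$q(S)=1/R(S)$ if $S$ is disjoint from $I$, and $q(S)=0$ otherwise.
Every $p(g)$ and every $q(S)$ is a martingale.

The step that examines $f$ is \emph{ordinary} for $S$ if $S$ is a block
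that does not contain $f$, or the neighborhood of an item other than
$f$.  By conditions 2 and 3, in that case $f$ clashes with at most
$r(r+1)$ items of $S$.  We define three kinds of martingales.
\begin{itemize}
\item
For a neighborhood $S$, let $D(S)$ be the sum of the changes of $p(S)$
over the ordinary steps.
\item
For a block $S$, let $D(S)$ be the same sum, with each change
multiplied by the current value of $R(S)$.
\item
For a test $\cal T$, let $D({\cal T})=\sum_{S\in\cal T}(q(S)-1)$.
\end{itemize}
We abort the process as soon as some $|D(S)|$ exceeds $\eta/2$ or some
$|D({\cal T})|$ exceeds $\eta k/2$.  We claim that:
\claim{c:id}{If a block $S$ is disjoint from $I$, and $u$ is the total
weight of its unexamined items, then $R(S)(1-u)=1-x|S|-D(S)$.}
This is true initially.  An ordinary step does not change $R(S)$, and
it changes both sides by the same amount.  A step that examines an item
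of $S$ of weight $p$ and rejects it replaces $R(S)$ by $(1-p)R(S)$ and
$u$ by $(u-p)/(1-p)$, so it changes neither side.  This proves
(\ref{c:id}).

\claim{c:bd}{Until the process is aborted, every weight is at most
$K/k$; every neighborhood $S$ has $p(S)\le C+1$ and
$R(S)\ge e^{-2C-2}$; and every block $S$ disjoint from $I$ has
$R(S)\ge\eta/2$.}
We use induction on the number of steps.  For a neighborhood $S$, only
one step is not ordinary, and it increases $p(S)$ by at most
$2(C+1)K/k\le1/2$.  Hence $p(S)\le C+\eta/2+1/2\le C+1$.  The examined
items have weight at most $K/k\le1/2$, so
$R(S)\ge e^{-2p(S)}\ge e^{-2C-2}$.  The bound for blocks follows from
(\ref{c:id}), since $x|S|\le1-\eta$.  Finally, let $g$ be an unexamined
item of positive weight.  No block that contains $g$ meets $I$, and
\[
p(g)\le\frac{x}{R(N_H(g))\prod_{S\ni g}R(S)}\le\frac Kk,
\]
where the product is over the blocks that contain $g$.  This proves
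(\ref{c:bd}).  Note that it gives $q(S)\le K$ for all $S\in\cal S$.

\claim{c:fin}{With positive probability the process is never aborted.}
At the step that examines $f$, each of our martingales changes by
$(\xi-p(f))y_f$, where $\xi$ is the indicator of $f\in I$ and $y_f$ is
determined by the earlier steps.  The conditional variance of this
change is at most $Ky_f^2/k$.  For $D(S)$ we have
$|y_f|\le2r(r+1)K/k$, and $y_f=0$ unless $f$ clashes with an item of
$S$, which happens for $O(k^2)$ items $f$.  So Lemma~\ref{lem:fre}
applies with $J$ and $V$ both $O(1/k)$.  For $D({\cal T})$ we have
$|y_f|\le2rK$, and $y_f=0$ for all but $Ck^2$ items $f$.  So
Lemma~\ref{lem:fre} applies with $J=O(1)$ and $V=O(k)$.  Each
martingale therefore exceeds its limit with probability
$e^{-\Omega(k)}$.  There are at most $3k^5$ of them, which proves
(\ref{c:fin}).

Consider the end of a run that is not aborted.  In case (a), each block
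$S$ of $\cal T$ that is disjoint from $I$ satisfies, by (\ref{c:id}),
\[
R(S)\le1-(1-\eta)(1-\eta/2)+\eta/2\le2\eta.
\]
So $q(S)\ge1/(2\eta)$, while the sum of $q$ over $\cal T$ is at most
$2k$.  In case (b), this sum is at least $|{\cal T}|/2$, and each term
is at most $e^{2C+2}$.  Both conclusions follow.  $\Box$

\section{Graphs that contain many vertices of large degree}

When the degrees are unbounded, we cannot color a few neighborhoods
first and expect to extend the result.  Instead we start from a
coloring of the whole graph and improve it, using a weak color as
temporary storage.  Recoloring a vertex after first moving some of its
neighbors is also the basic step of Zaker's $b^*$-heuristic; see
\cite{bb}.  The following theorem holds for all values of $\lambda$,
bounded or not.

\begin{theorem}\label{thm:many}
Let $G$ have codegree at most $\lambda$, where $\lambda\ge1$, and let
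$k\ge\max\{\chi(G),500\lambda^2\}$.  If $G$ has $k$ vertices of degree
at least $100\lambda^2k$, then $G$ has a b-coloring with $k$ colors.
\end{theorem}
\emph{Proof.} Suppose not.  Then every $k$-coloring of $G$ has a weak
color.  Let $B$ consist of $k$ vertices of largest degree, and let
$\Delta\ge100\lambda^2k$ be the smallest degree in $B$.  Vertices
outside $B$ have degree at most $\Delta$.  For $v\in B$, let $X_v$ be
the set of vertices outside $B$ whose only neighbor in $B$ is $v$.
These sets are disjoint, and $|X_v|\ge\Delta-k-\lambda k$.  Therefore:
\claim{c:row}{$|X_v|>\Delta/2\ge50\lambda^2k$, and every vertex other
than $v$ has at most $\lambda$ neighbors in $X_v$.}

A \emph{frame} consists of a $k$-coloring of $G$, vertices
$v_1,\ldots,v_p$ of $B$ with colors $1,\ldots,p$ respectively
($p\ge1$), and sets $W_i\subseteq X_{v_i}$, such that the vertices of
each $W_i$ have different colors and $|W_i|=k-1$ for $i<p$.  We call
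$X_{v_i}$ the $i$-th \emph{row}, and we call the vertices of
$W=W_1\cup\cdots\cup W_p$ \emph{witnesses}.  Frames exist because
$k\ge\chi(G)$.  Choose one with $p$ maximum and, subject to this, with
$|W|$ maximum.  Put $v=v_p$.

In a frame $v_1,\ldots,v_{p-1}$ are b-vertices, so every weak color $j$
satisfies $j\ge p$.  Whenever we clean $j$, the witnesses of color $j$
are removed from $W$, and we will replace them by new ones.

\claim{c:miss}{Some color $c\ne p$ does not appear in $W_p$.}
Otherwise $v$ is a b-vertex, and after renaming colors we may assume
that $j=p+1$ is weak.  Clean $j$ everywhere.  Choose one vertex in each
row, outside $W$ and missing the vertices already chosen.  This
excludes at most $k+\lambda k$ vertices of a row, so it is possible by
(\ref{c:row}).  Give color $j$ to these vertices and to some
$v_{p+1}\in B\setminus\{v_1,\ldots,v_p\}$, which misses them all.  We
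obtain a frame with larger $p$, a contradiction.  This proves
(\ref{c:miss}).

We will give color $c$ to a vertex $y$ of the last row and move its
neighbors of color $c$ to a weak color $j$.  These neighbors might see
every vertex of some row, and then that row could not regain a witness
of color $j$.  To prevent this, we choose the replacement witnesses in
advance.  Since $j$ is not known yet, we choose two sets of them.

Call a vertex \emph{bad} if, in the frame chosen above, it belongs to
$W\cup B$ or has at least $k/20$ neighbors in $W\cup B$.
\claim{c:bad}{Every vertex $u$ has at most $23\lambda k$ bad
neighbors.}
Indeed $|W\cup B|\le k^2$, so there are at most $\lambda k^2$ paths of
length two from $u$ to $(W\cup B)\setminus\{u\}$.  Hence at most
$\lambda k^2/(k/20-1)\le21\lambda k$ neighbors of $u$ have $k/20$ or
more neighbors in $W\cup B$.  Moreover $u$ has at most $\lambda k$
neighbors in $W$ and at most $k$ in $B$.  This proves (\ref{c:bad}).

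We now make three choices.  Each of them excludes at most
$27\lambda^2k$ vertices of a row, by (\ref{c:row}) and (\ref{c:bad}),
so each is possible.
\begin{itemize}
\item
Choose $y\in X_v\setminus W$ that misses all witnesses of color $c$ and
all bad neighbors of $v$.
\item
Choose successively one vertex in each row, outside $W\cup\{y\}$, that
misses $y$, the vertices already chosen, and all bad vertices of
$N(y)\setminus\{v\}$.  Let $Z$ be the resulting set.  Let $S$ be the
set of vertices of $N(y)\setminus\{v\}$ that have a neighbor in
$Z\cup\{v\}$.  Then $|S|\le2\lambda k$.
\item
Choose a second set $Z'$ by the same rule, requiring also that its
vertices miss all of $S$.  Let $S'$ be the set of vertices of
$N(y)\setminus\{v\}$ that have a neighbor in $Z'$.  Then
$|S'|\le\lambda k$.
\end{itemize}
The sets $S$ and $S'$ are disjoint.  Their union $T$ has at most
$3\lambda k$ vertices, none of which is bad.  Split the colors other
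than $c$ into two sets $A,A'$, each of size at least $k/2-1$.

\claim{c:prep}{We can change the frame, keeping $v_1,\ldots,v_p$ and
the set of colors of each $W_i$, so that all colors on $S$ are in $A$,
all colors on $S'$ are in $A'$, and every new witness lies outside
$N[T\cup\{y\}]\cup Z\cup Z'$.}
We treat the vertices of $T$ one at a time.  Let $P$ be the set of
those already treated.  Their colors will not change again, and each
color will appear at most $30\lambda$ times on $P$.  Let
$w\in T\setminus P$.  By the condition on new witnesses, $w$ is still
outside $W\cup B$ and still has fewer than $k/20$ neighbors in
$W\cup B$.

Take a weak color $j$ and clean it outside $P\cup\{v\}$.  The set $L$
of vertices that keep color $j$ has size at most $30\lambda+1$, and
$w\notin L$.  For each color $a$, let $N_a$ be the set of neighbors of
$w$ that now have color $a$.  We look for a color $a\ne j$, in $A$ if
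$w\in S$ and in $A'$ if $w\in S'$, such that:
\begin{enumerate}
\item[(i)] $a$ appears fewer than $30\lambda$ times on $P$;
\item[(ii)] $N_a$ is disjoint from $W\cup B\cup P$;
\item[(iii)] $|N_a|\le20\Delta/k$;
\item[(iv)] there is no edge between $N_a$ and $L$.
\end{enumerate}
Condition (i) excludes at most $k/10$ colors.  Condition (ii) excludes
at most $k/20+\lambda$, because $P\subseteq N(y)$.  Condition (iii)
excludes at most $k/20$, because $w$ has degree at most $\Delta$.
Condition (iv) excludes at most $\lambda(30\lambda+1)$.  Together with
$j$, this is at most $k/5+33\lambda^2<k/2-1$ colors.  So $a$ exists.
Give color $j$ to all of $N_a$, and color $a$ to $w$.  The coloring is
proper by (iv), and by (ii) no vertex of $W\cup B\cup P$ is recolored
by this operation.

In each row that lost a witness in the cleaning, choose a vertex
outside $W\cup Z\cup Z'\cup N[T\cup\{y\}\cup N_a]$ that misses the
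vertices already chosen.  The number of excluded vertices in a row is
at most
\[
k+2+2\lambda(3\lambda k+1+20\Delta/k)+\lambda k<\Delta/2,
\]
so this is possible.  The chosen vertices miss $L\setminus\{v\}$, which
is included in $T$.  If $v\in L$, then $j=p$, so the last row lost no
witness and the chosen vertices miss $v$ too.  We can therefore give
them color $j$ and make them witnesses.  This completes the treatment
of $w$, and (\ref{c:prep}) follows.

Consider the frame given by (\ref{c:prep}).  No vertex of
$Z\cup Z'\cup\{y\}$ is a witness, and $y$ still misses all witnesses of
color $c$.  Take a weak color $j$.  Put $(Z^*,S^*)=(Z,S)$ if
$j\notin A$, and $(Z^*,S^*)=(Z',S')$ otherwise.  Then no vertex of
$S^*$ has color $c$ or $j$.  Clean $j$ outside $\{v\}$, and let $M$ be
the set of neighbors of $y$ that now have color $c$.  (If $j=c$, then
$M$ is empty.)  The set $M$ is stable and disjoint from $W\cup B$.  It
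is also disjoint from $S^*$, so it has no neighbor in $Z^*$.

If $j=p$, then $v$ misses all of $M$.  Indeed, a common neighbor of $v$
and $y$ lies in $S$, so its color was not $c$ before the cleaning.  Its
color was not $p$ either, so it was not recolored.

Now give color $j$ to all of $M$, and to the vertex of $Z^*$ in each
row that lost a witness.  As before, the last row lost no witness if
$j=p$.  Give color $c$ to $y$.  Since $Z^*\cup\{y\}$ is stable, the
coloring is proper.  Every lost witness has been replaced, and $y$ can
be added to $W_p$.  This contradicts the maximality of $|W|$.  $\Box$

\section{Graphs that contain few vertices of large degree}

In the remaining case we build the b-coloring directly.

\begin{theorem}\label{thm:few}
Let $\lambda\ge1$, $0<\eps<1$ and $C\ge2$, and let $k$ be large enough
in terms of $\lambda,\eps,C$.  Let $G$ have codegree at most $\lambda$.
If $G$ has at least $k$ vertices of degree at least $(1+\eps)k$, and
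fewer than $k$ vertices of degree at least $Ck$, then $G$ has a
b-coloring with $k$ colors.
\end{theorem}
\emph{Proof.} Let $\gamma=e^{-2C-2}/2$, as in Lemma~\ref{lem:select},
and put
\[
\theta=\frac{\eps}{10},\qquad
r=1+\Big\lceil\frac{\lambda}{\theta}\Big\rceil,\qquad
\delta=\min\Big\{\theta,\frac{\gamma}{8C}\Big\},\qquad
\eta=\frac{\gamma\delta}{10r(\lambda+1)}.
\]
The constants hidden in $O(1)$ do not depend on $k$ or $G$.

\claim{c:B}{There is a set $B$ of $k$ vertices such that every vertex
outside $B$ has degree at most $Ck$ and misses some vertex of $B$, and
every vertex of $B$ has degree at least $(1+\eps)k$ or sees all other
vertices of $B$.}
Take $k$ vertices of largest degree.  The smallest degree among them is
less than $Ck$.  They satisfy the claim unless some vertex $u$ sees
them all.  In that case, replace the one of smallest degree by $u$.  A
vertex that sees all of the new set would have $k-1>\lambda$ common
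neighbors with $u$.  This proves (\ref{c:B}).

Write $B=\{v_1,\ldots,v_k\}$ and give color $i$ to $v_i$.  We will make
each $v_i$ a b-vertex.  Let $U$ be the set of vertices of $G$ that have
at least $\theta k$ neighbors in $B$.  Any $s$ vertices of $U$ together
see at least $s\theta k-s^2\lambda$ vertices of $B$.  Taking
$s=\lceil2/\theta\rceil$ shows that $|U|=O(1)$.

\claim{c:P}{The coloring of $B$ extends to a set $P\supseteq B\cup U$
so that every vertex of $B\cap U$ is a b-vertex, each color is used
$O(1)$ times, and every vertex outside $U$ has $O(1)$ neighbors in
$P\setminus B$.}
At most one vertex of $U\setminus B$ has more than $2k/3$ neighbors in
$B$.  By (\ref{c:B}) we can color it first, and then color the rest of
$U\setminus B$ greedily.  Next treat the vertices $v_i\in B\cap U$ in
turn.  For each color $c$ that is absent from the closed neighborhood
of $v_i$, give color $c$ to an uncolored neighbor of $v_i$ that misses
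all vertices of color $c$.  Throughout this procedure each color is
used at most $1+2|U|$ times.

Let us check that such a neighbor exists.  Since a color is absent,
$v_i$ has degree at least $(1+\eps)k$.  Its neighbors that are in $B$,
or were colored during its own turn, have different colors.  Its other
colored neighbors are in $U$ or see another vertex of $B\cap U$, so
there are $O(1)$ of them.  Hence $v_i$ has at least $\eps k-O(1)$
uncolored neighbors, and only $O(1)$ of them see a vertex of color $c$.
Finally $P\setminus B\subseteq N[B\cap U]\cup U$, which gives the last
assertion.  This proves (\ref{c:P}).

Let $J=\{i\mid v_i\notin U\}$.  For $i\in J$, the vertex $v_i$ has
degree at least $(1+\eps)k$, and at most $\theta k+O(1)$ of its
neighbors are in $P$.  At most $\lambda k/(r-1)\le\theta k$ of its
neighbors have $r$ or more neighbors in $B$.  So we can choose a set
$Z_i\subseteq N(v_i)\setminus P$ of size $\lceil(1+6\theta)k\rceil$
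whose vertices each have fewer than $r$ neighbors in $B$.  Let
$Z=\bigcup_{i\in J}Z_i$ and $V'=N[Z]\setminus P$.  Then $|V'|=O(k^3)$.

\claim{c:res}{There are sets $X_i,Y_i\subseteq Z_i$ $(i\in J)$ with
$|X_i|=k$ and $|Y_i|=\lceil\delta k/r\rceil$ such that the $Y_i$ are
pairwise disjoint, their union $Y$ is disjoint from $X=\bigcup X_i$,
and every vertex of $V'$ has at most $2\delta Ck$ neighbors in $Y$.}
Independently for each $z\in Z$, reserve $z$ for at most one index,
choosing each $i$ such that $z\in Z_i$ with probability $\delta/r$.  A
vertex is reserved with probability at most $\delta\le\theta$.  By
Chernoff's bound, with probability $1-o(1)$, at least $\delta k/r$
vertices are reserved for each $i\in J$, each $Z_i$ has at least $k$
unreserved vertices, and each vertex of $V'$ has at most $2\delta Ck$
reserved neighbors.  Take $Y_i$ among the vertices reserved for $i$,
and $X_i$ among the unreserved vertices of $Z_i$.  This proves
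(\ref{c:res}).

We now apply Lemma~\ref{lem:select}.  An item is a pair $(w,c)$, where
$w\in V'$ and no neighbor of $w$ in $P$ has color $c$.  Two items
$(w,c)$ and $(w',c')$ are adjacent in $H$ if $c=c'$ and $w$ sees $w'$.
There are two kinds of blocks: for each $w\in X$, the set of all items
$(w,c)$; and for each $i\in J$ and $c\ne i$, the set $Q(i,c)$ of all
items $(w,c)$ with $w\in X_i$.  Each item is in at most $r$ blocks.
Since $G$ has codegree at most $\lambda$ and $V'$ is disjoint from $B$,
any two blocks or neighborhoods share at most $\lambda\le r$ items.
The tests are the following families.
\begin{itemize}
\item
For each $i\in J$, all blocks $Q(i,c)$; and for each color $c$, all
blocks $Q(i,c)$.
\item
For each $i\in J$ and $c\ne i$, the neighborhoods of the items $(w,c)$
with $w\in Y_i$.
\item
For each $w\in V'$, the neighborhoods of the items $(w,c)$.
\end{itemize}
An item lies in at most $r$ members of any one test.  By (\ref{c:P}),
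when $c\ne i$, only $O(1)$ vertices of $Z_i$ see a vertex of color $c$
in $P$.  So $|Q(i,c)|\ge k-O(1)$, and each test of the second kind has
at least $\delta k/(2r)\ge\eta k$ members.  Each test of the third kind
has at least $k-\theta k-O(1)\ge k/2$ members.  Thus
Lemma~\ref{lem:select} applies; let $I$ be the stable set that it
provides.

For each $(w,c)\in I$ with $w\in X$, give color $c$ to $w$.  This
extends the partial coloring properly.  Call a pair $(i,c)$, with
$i\in J$ and $c\ne i$, \emph{unserved} if $Q(i,c)$ is disjoint from
$I$.  For every other such pair, $v_i$ has a neighbor of color $c$.  By
conclusion (a), there are at most $4\eta k$ unserved pairs with any
given $i$, and at most $4\eta k$ with any given $c$.

\claim{c:serve}{By coloring some vertices of $Y$, we can make every
$v_i$ a b-vertex.}
Treat the unserved pairs $(i,c)$ one at a time.  By conclusion (b), at
least $\gamma\delta k/(2r)$ vertices of $Y_i$ have no neighbor of color
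$c$ in $P\cup X$.  At most $4\eta k$ of them were colored for earlier
pairs.  At most $4\lambda\eta k$ of them see a vertex of $Y$ that has
already received color $c$.  Since
$4(\lambda+1)\eta<\gamma\delta/(2r)$, one of them can be given color
$c$.  This proves (\ref{c:serve}).

It remains to color the subgraph $G'$ induced by the uncolored
vertices.  Give each of them the list of colors absent from its
neighborhood.  For a vertex of $V'$, this list has size at least
$\gamma k/2-2\delta Ck\ge\gamma k/4$, by conclusion (b) and
(\ref{c:res}).  Any other uncolored vertex has all its colored
neighbors in $P$, so its list has size at least $k/2$.  Let $d\le Ck$
be the maximum degree of $G'$.  If $d<\gamma k/4$, we finish greedily.
Otherwise, note that each neighborhood in $G'$ spans at most
$\lambda d$ edges.  By Lemma~\ref{lem:vu}, the list chromatic number of
$G'$ is at most $K_0d/\log(d/\lambda)$, which is less than $\gamma k/4$
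for large $k$.  In both cases we obtain a $k$-coloring of $G$ in which
$v_1,\ldots,v_k$ are b-vertices.  $\Box$

\section{Proof of the main result}

\emph{Proof of Theorem~\ref{thm:main}.} Put $m=m(G)$ and
$C=100\lambda^2$, and let $k$ be in the given range.  If $G$ has $k$
vertices of degree at least $Ck$, then Theorem~\ref{thm:many} applies.
So assume that it does not.  Since $G$ has $m\ge k$ vertices of degree
at least $m-1$, we get $Ck>m-1$.  Hence $k$ is as large as we wish when
$m_0$ is large.  In particular $m-1\ge k/(1-\eps)-1\ge(1+\eps)k$, and
Theorem~\ref{thm:few} applies.

For the last assertion, let $k=\lfloor(1-\eps)m\rfloor$, which we may
assume is at least $500\lambda^2$.  Either $k$ is in the given range,
or $b(G)\ge\chi(G)>k$.  $\Box$

\medskip\noindent
\emph{Proof of Theorem~\ref{thm:dich}.} Suppose that statement 2 holds.
If $G$ contains $K_{2,t}$ and $m(G)$ is large enough, then the required
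stars can be found greedily, disjoint from this $K_{2,t}$ and from each
other.  So a graph with no subgraph $F$ and with large $m(G)$ has no
subgraph $K_{2,t}$, and Theorem~\ref{thm:main} gives statement 1.

For the converse we use two families of graphs, with $n\ge3$.  Let
$G_n$ be the disjoint union of $n$ copies of $K_{2,2n}$.  Then
$m(G_n)\ge2n$.  With four or more colors, only the vertices of degree
$2n$ can be b-vertices.  Two vertices with the same neighborhood cannot
be b-vertices of different colors, so $b(G_n)\le n$.

Let $G'_n$ be obtained from $n$ disjoint stars $K_{1,n}$ by adding a
vertex $x$ that sees all the leaves.  Then $m(G'_n)\ge n+1$.  With four
or more colors, only $x$ and the centers of the stars can be
b-vertices.  No leaf has the color of $x$, so all b-vertices have that
color.  Hence $b(G'_n)\le3$.

Statement 1 therefore implies that, for some $n$, the graph $F$ is a
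subgraph of both $G_n$ and $G'_n$.  The first inclusion shows that
every component of $F$ is a subgraph of $K_{2,2n}$.  The second shows
that every component, except possibly the one that contains $x$, is a
subgraph of a star.  This gives statement 2.  $\Box$

\section{Computing the b-chromatic number}

We finish with Theorem~\ref{thm:hard}.  Together with \cite{cls}, it
shows that, unless P${}={}$NP, the smallest girth from which $b(G)$ can
be computed in polynomial time is six or seven.

\medskip\noindent
\emph{Proof of Theorem~\ref{thm:hard}.} A b-coloring with $m(G)$ colors
is a certificate, so the problem is in NP.  We reduce from
$3$-colorability.  Let $F$ be a graph with vertices $1,\ldots,n$, where
$n\ge3$.  We first build a graph $G_0$ as follows.
\begin{itemize}
\item
Create vertices $u_1,\ldots,u_n$.
\item
For each edge $e=ij$ of $F$, create a vertex $d_e$ that sees $u_i$ and
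$u_j$.
\item
For each edge $e$ and each $l\notin e$, create a vertex $a_{e,l}$ that
sees $d_e$ and $u_l$.
\item
Attach pendant vertices to each $u_i$ until its degree is $7n^3$.
\end{itemize}
This graph has girth at least five.  Indeed, a shorter cycle would have
to contain some $a_{e,l}$, but $d_e$ and $u_l$ are not adjacent and
have no other common neighbor.  Put $A_i=N(u_i)$ and
$A=A_1\cup\cdots\cup A_n$.

\claim{c:code}{In polynomial time we can add edges inside $A$, keeping
the girth at least five, so that for each $i$, every vertex of
$A\setminus A_i$ has a neighbor in $A_i$.}
Treat the pairs $\{i,j\}$ one at a time.  Let $A_{ij}$ be the set of
vertices of $A_i$ that neither belong to $A_j$ nor have a neighbor in
it, and define $A_{ji}$ symmetrically.  No vertex $d_e$ is in these
sets, so each of their vertices belongs to only one of
$A_1,\ldots,A_n$.  We will add a perfect matching between $A_{ij}$ and
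$A_{ji}$, and this does not affect the corresponding sets for other
pairs.  In $G_0$, each of $A_i\setminus A_{ij}$ and
$A_j\setminus A_{ji}$ has one vertex for each edge of $F$ that meets
$\{i,j\}$.  So $|A_{ij}|=|A_{ji}|\ge6n^3$.

A path of length at most three from $A_{ij}$ to $A_{ji}$ cannot contain
any $u_l$.  For this vertex would see an end of the path, so it would
be $u_i$ or $u_j$, and the other end would violate the definition of
$A_{ji}$ or $A_{ij}$.  Thus such a path lies in $A$.  As the girth is
at least five, each vertex of $A$ has at most one neighbor in each
$A_l$.  So each vertex of $A_{ij}$ is within distance three of at most
$3n^3$ vertices of $A_{ji}$, and conversely.  By Hall's theorem there
is a perfect matching between $A_{ij}$ and $A_{ji}$ in which all pairs
are at distance at least four.  Add it to the graph.  No cycle of
length at most four contains exactly one new edge.  None contains two,
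because $A_{ij}\cup A_{ji}$ was a stable set.  This proves
(\ref{c:code}).

Add three isolated vertices $s_1,s_2,s_3$, and put
$B=A\cup\{s_1,s_2,s_3\}$ and $m=|B|$.  Attach pendant vertices to each
vertex of $B$ until its degree is $m-1$, and call the resulting graph
$G$.  Each $u_i$ has degree $7n^3\le m-3$.  So $m(G)=m$, and the
vertices of $B$ are the only ones of degree at least $m-1$.

Suppose that $G$ has a b-coloring with $m$ colors.  Then the vertices
of $B$ are b-vertices of different colors, and no color is repeated in
the neighborhood of any of them.  By (\ref{c:code}), each vertex of $A$
either sees $u_i$ or has a common neighbor with $u_i$ in $B$.  Hence
$u_i$ has the color of $s_1$, $s_2$ or $s_3$.  If $e=ij$ is an edge of
$F$, then $u_i$ and $u_j$ both see $d_e$, so their colors differ.  Thus
$F$ is $3$-colorable.

Conversely, suppose that $F$ has a $3$-coloring.  Give different colors
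to the vertices of $B$, and color $u_1,\ldots,u_n$ with the colors of
$s_1,s_2,s_3$ according to the coloring of $F$.  No color is repeated
in the closed neighborhood of a vertex of $B$.  The pendant vertices
attached to it can therefore receive exactly the colors that it lacks.
This is a b-coloring with $m$ colors.  $\Box$

\end{document}
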